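\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\title{Proximity Gaps for Random Codes from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code has a \emph{proximity gap} if a low-degree curve with many points near
the code must lie entirely near the code. Goyal, Guruswami, Sun and
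Wootters~\cite{ggsw} proved that random linear codes, random Reed--Solomon codes
and Gallager's LDPC codes of rate $R$ have proximity gaps for degree-$\ell$
curves at radius $1-R-2\eta$, with at most $n\ell(1-R)/\eta+O(\ell^2/\eta^3)$
exceptional points (slightly more for LDPC codes).

We give a short, elementary proof of this theorem, including its curve-decoding,
correlated agreement and mutual correlated agreement forms. Everything follows
from one inequality. Given a short list of vectors, keep those that vanish at a
random coordinate. Then the dimension in which their span meets the code shrinks,
in expectation, to at most $R+\eta/2$ times its value. For Reed--Solomon codes we
prove this inequality by deleting evaluation points one at a time. The argument
needs no subspace design codes, threshold rates or imported list-decoding
theorems. The only result about codes that we quote is that Gallager's codes have
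linear distance.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many interactive oracle proofs test several words for closeness to a code by
testing one random combination of them. Proximity gaps are what make such a test
sound. Let $\F$ be the field with $q$ elements, let $C\subset\F^n$ be a linear
code, and let $\Delta$ denote relative Hamming distance. Fix $\ell\ge1$. A
\emph{curve} is a polynomial $u(x)=\sum_{j=0}^{\ell}u_jx^j$ with $u_j\in\F^n$. It
is a \emph{codeword curve} if all of its coefficients lie in $C$.

\begin{definition}[Proximity Gap (PG)]\label{def:pg}
The code $C$ has an $(\ell,\delta,\eps,\gamma)$ \emph{proximity gap} if the
following holds for each curve $u$ and each $\delta'\le\delta$. If
$\Delta(u(\alpha),C)\le\delta'$ for more than $\eps q$ values $\alpha\in\F$, then
$\Delta(u(\alpha),C)\le\delta'/(1-\gamma)$ for all $\alpha\in\F$. We omit
$\gamma$ when it is zero.
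\end{definition}

For a code of rate $R$, one wants $\delta$ close to $1-R$ and $\eps q$ small.
Goyal and Guruswami~\cite{gg} reached $\delta=1-R-2\eta$ for subspace design codes
and for several random ensembles. For the random ensembles, their bound on
$\eps q$ had an additive term exponential in $\ell$. Goyal, Guruswami, Sun and
Wootters~\cite{ggsw} made that term polynomial, showing that it is enough to have
\begin{equation}\label{eq:target}
  \eps q\ \ge\ \frac{n\ell(1-R)}{\eta}+O\Bigl(\frac{\ell^2}{\eta^3}\Bigr).
\end{equation}
Their proof, and the later one in~\cite{ggsw2}, are built on the theory of local
coordinate-wise linear (LCL) properties~\cite{lms}. We show that a few pages of
linear algebra suffice.

\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{ggsw}.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:informal}
Let $C$ be a random linear code, a random Reed--Solomon code or a random LDPC code
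of rate $R$ over a large enough field. With high probability, $C$ has an
$(\ell,1-R-2\eta,\eps)$ proximity gap for every $\eps$
satisfying~\eqref{eq:target}.
\end{theorem}

Theorem~\ref{thm:main} contains all the conclusions of the three formal main
theorems of~\cite{ggsw}, under the same hypotheses on $q$ and $n$. It is slightly
stronger in two places. For LDPC codes it loses no constant factor in the leading
term of~\eqref{eq:target}. For Reed--Solomon codes it allows
$q=n\exp(O(\ell^2/\eta^4))$ in place of $n\exp(O(\ell^4/\eta^7))$. Still smaller
fields are obtained in~\cite{ggsw2}, and we do not match those.

\subsection{Techniques: Contraction of Spans}\label{sec:overview}

\noindent\textbf{The Earlier Proofs.}
The proof in~\cite{ggsw} extends the LCL framework with row-span constraints,
proves threshold theorems for the extension, and encodes curve-decoding in it. The
threshold is then located using two theorems on subspace design
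codes~\cite{gg,bcdz}. The proof also imports the analysis of random Reed--Solomon
codes from~\cite{lms}, a containment estimate for LDPC codes from~\cite{mrrsw},
and a list-decoding theorem for each ensemble. The proof in~\cite{ggsw2} avoids
subspace design codes by running a pruning argument on row-span constrained
profiles. For Reed--Solomon codes it refines the exposure process of~\cite{lms},
which tracks a potential through a sequence of quotients over $\F(X)$.

\medskip\noindent\textbf{Our Approach.}
For a list $E$ of vectors in $\F^n$, put $w(E)=\dim(C\cap\spn E)$, and let $E_i$
consist of the members of $E$ that vanish at coordinate $i$. We show that each of
the three ensembles is likely to satisfy
\[
  \E_{i\in[n]}\,w(E_i)\ \le\ (R+\eta/2)\,w(E)\qquad\text{for all short lists }E.
\]
We call such a code \emph{contracting}. The condition mentions neither curves nor
distances, and it follows from one union bound over systems of linear constraints.
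For random linear codes and LDPC codes, a single system is handled by a first
moment.

For Reed--Solomon codes we use a deletion argument. Suppose that an overdetermined
system has a nonzero polynomial solution. A dimension count gives $\Omega(\eta n)$
coordinates, each of which either has an unlikely evaluation point or raises the
rank of the solution space when it is deleted. Averaging over these coordinates
gives a one-line recurrence, which bounds the probability of a solution.

\medskip\noindent\textbf{Putting it Together.}
Suppose that $u(\alpha)$ is close to a codeword $f(\alpha)$ for many $\alpha$.
Among the errors $u(\alpha)-f(\alpha)$, choose the sublist $B$ that maximizes
$|B|/(\eta+w(B))$. Contraction forces $w(B)=0$, and then the corresponding
codewords lie on one curve. Contraction inside a coset of $C$ gives
list-decodability, so at most $(1-R)/\eta$ curves arise in this way. They cover
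all but $O(\ell^2/\eta^3)$ of the codewords $f(\alpha)$, and the theorem follows
by counting.

\subsection{Related Works}

\noindent\textbf{Proximity Gaps.}
The notion goes back to~\cite{rvw}, and~\cite{bciks} established it for
Reed--Solomon codes up to the Johnson radius. Recent work~\cite{jer,hks}
approaches capacity for arbitrary evaluation points in large characteristic, with
polynomially many exceptional points. Apart from~\cite{gg,ggsw,ggsw2}, the work
closest to ours is that of Yuan and Zhu~\cite{yz}. They also argue directly with
the rank of the error vectors, and the first step of Lemma~\ref{lem:prune} is a
form of their rank bound. Their rank reduction loses a factor exponential in
$\ell/\eta$, and they rely on~\cite{lms} for Reed--Solomon codes.

\medskip\noindent\textbf{Subspace Designs.}
Contraction is modeled on the subspace design inequality~\cite{gk}, and
Section~\ref{sec:cd} adapts arguments invented for subspace design codes.
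Lemma~\ref{lem:prune} is an extremal version of the pruning of~\cite{sri,ahs},
which was applied to curves in~\cite{gg}; the weight ``$\eta$ plus dimension''
comes from that line of work. Lemma~\ref{lem:list} is the partition argument of
Chen and Zhang~\cite{cz}. Bounding the number of curves by list decoding, and the
deductions in Section~\ref{sec:pg}, follow~\cite{gg}.

\medskip\noindent\textbf{Random Ensembles.}
Profiles, the passage to a minimal one, and the use of the $\F(X)$-span of the
solutions are from~\cite{lms}. The idea that failure requires many unlikely
evaluation points appears in~\cite{gz,agl}. A bound of essentially the strength of
Lemma~\ref{lem:rrs} is already proved in~\cite{ggsw2}, where the rank also enters
the potential. Lemma~\ref{lem:ldpc} follows~\cite{mrrsw}, with their Fourier
estimate replaced by a crude bound that suffices for large $q$. To our knowledge,
the new ingredients here are the contraction property and the deletion proof of
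Lemma~\ref{lem:rrs}.

\subsection{Discussion and Open Problems}
\begin{itemize}
\item Our union bound lists all zero patterns of the vectors in $E$, and this
determines the field size. Is there an equally short route to the field sizes
of~\cite{ggsw2}?
\item Lemma~\ref{lem:prune} uses only that a curve spans at most $\ell+1$
dimensions. Can the polynomial structure be used to lower the term
$\ell^2/\eta^3$ for contracting codes?
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We use the same three ensembles as~\cite{ggsw}. In each of them $R\in(0,1)$ is the
design rate, and $k=Rn$ is an integer.

\begin{definition}[Random Linear Code (RLC)]
This is the column span of a uniformly random matrix $G\in\F^{n\times k}$.
\end{definition}

\begin{definition}[Random Reed--Solomon Code (RRS)]
Draw $\beta_1,\dots,\beta_n\in\F$ independently and uniformly. The code is
$\{(P(\beta_1),\dots,P(\beta_n)):P\in\F[X],\ \deg P<k\}$.
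\end{definition}

\begin{definition}[Random LDPC Code (RLDPC)]
Let the \emph{sparsity} $s$ divide $n$, and suppose that $(1-R)s$ is an integer. A
\emph{layer} is a uniformly random partition of the coordinates into blocks of
size $s$, with one parity check on each block. The coefficients of the checks are
independent and uniform in $\F\setminus\{0\}$. The code is defined by the $(1-R)n$
checks of $(1-R)s$ independent layers.
\end{definition}

We quote the following $q$-ary form of Gallager's distance bound~\cite{gal}. Here
$h_q$ is the $q$-ary entropy function.

\begin{theorem}[{\cite[Theorem 2.14]{mrrsw}}]\label{thm:distance}
For every prime power $q$, $\delta_0\in(0,1-1/q)$ and $\xi>0$, there is an $s_0$
with the following property. If $s\ge s_0$ and $R\le1-h_q(\delta_0)-\xi$, then an
RLDPC of rate $R$ and sparsity $s$ has relative distance at least $\delta_0$ with
probability $1-o(1)$ as $n\to\infty$.
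\end{theorem}

\subsection{Curve-Decoding and (Mutual) Correlated Agreement}

The \emph{support} $\supp(e)$ of a curve $e$ is the set of coordinates in which
$e(x)$ is a nonzero polynomial. Each of these polynomials has at most $\ell$
roots. So if $e(\alpha)$ has at most $\delta'n$ nonzero entries for $t$ values of
$\alpha$, then counting those entries gives
\begin{equation}\label{eq:support}
  (t-\ell)\,|\supp(e)|\ \le\ t\,\delta'n.
\end{equation}

\begin{definition}[Curve-Decodability]
The code $C$ is $(\ell,\delta,N,T)$ \emph{curve-decodable} if the following holds.
Let $u$ be a curve, let $A\subset\F$ have size at least $N$, and let $f:A\to C$
satisfy $\Delta(u(\alpha),f(\alpha))\le\delta$ for all $\alpha\in A$. Then some
codeword curve agrees with $f$ on at least $T$ elements of $A$.
\end{definition}

\begin{definition}[Correlated Agreement (CA)]
The code $C$ has $(\ell,\delta,\eps,\gamma)$ \emph{correlated agreement} if the
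following holds for each curve $u$ and each $\delta'\le\delta$. If
$\Delta(u(\alpha),C)\le\delta'$ for more than $\eps q$ values of $\alpha$, then
$|\supp(u-c)|\le\delta'n/(1-\gamma)$ for some codeword curve $c$.
\end{definition}

\begin{definition}[Mutual Correlated Agreement (MCA)]
Call $\alpha\in\F$ \emph{bad} for a curve $u$ if there is a set $S$ of at least
$(1-\delta)n$ coordinates such that $u(\alpha)|_S\in C|_S$, but
$u_j|_S\notin C|_S$ for some $j$. The code $C$ has $(\ell,\delta,\eps)$
\emph{mutual correlated agreement} if every curve has at most $\eps q$ bad values.
\end{definition}

CA implies PG with the same parameters. MCA implies CA with $\gamma=0$: among more
than $\eps q$ values with $\Delta(u(\alpha),C)\le\delta'$, one is not bad, and on
its agreement set every $u_j$ coincides with a codeword.

\subsection{Notations and Conventions}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$, and $\E_i$ is the average over
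$i\in[n]$. Dimensions are over $\F$ unless we say otherwise. A \emph{list} may
have repeated members, and its size counts them with multiplicity. For the rest of
the paper, fix an integer $\ell\ge1$ and $\eta,\delta,R\in(0,1)$ with
$R\le1-\delta-2\eta$, and put
\begin{equation}\label{eq:params}
  \tau=R+\frac{\eta}{2},\qquad
  a=\Bigl\lceil\frac{6\ell^2}{\eta^3}\Bigr\rceil,\qquad
  L=\Bigl\lfloor\frac{1-R}{\eta}\Bigr\rfloor .
\end{equation}
Note that $2\le L<a$ and $\ell\binom{L+1}{2}\le\ell/\eta^2<a$.

\section{Contracting Codes}\label{sec:contract}

\subsection{The Contraction Inequality}

\begin{definition}[Contraction]\label{def:contract}
Let $C\subset\F^n$ be a linear code. For a list $E$ of vectors in $\F^n$, let
$w(E)=\dim(C\cap\spn E)$, and let $E_i$ be the sublist of vectors whose $i$th
coordinate is zero. We call $C$ \emph{contracting} if every list $E$ of at most
$a$ vectors satisfies
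\begin{equation}\label{eq:contract}
  \E_i\,w(E_i)\ \le\ \tau\,w(E).
\end{equation}
\end{definition}

\begin{remark}[Comparison to subspace designs]
The subspace design inequality counts \emph{all} codewords in $\spn E$ that vanish
at $i$. Over the alphabet $\F$ these form a space of dimension at least $w(E)-1$,
which is why that inequality needs a larger alphabet. In~\eqref{eq:contract} we
count only the codewords in $\spn E_i$.
\end{remark}

A violation of~\eqref{eq:contract} is a solution to an overdetermined linear
system with a short description.

\begin{definition}[Dense Profile]
A \emph{dense profile} is a tuple $\K=(K_1,\dots,K_n)$ of subspaces of $\F^d$,
where $1\le d\le a$ and $\E_i\dim K_i>\tau d$. A \emph{witness} for $\K$ is a
matrix $M\in\F^{n\times d}$ of rank $d$ whose $i$th row is orthogonal to $K_i$ for
every $i$. A code \emph{contains} $\K$ if it contains all the columns of some
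witness.
\end{definition}

\begin{lemma}\label{lem:count}
There is a family of at most $a\,q^{a^2}2^{an}$ dense profiles such that every
linear code that is not contracting contains one of them.
\end{lemma}

\begin{proof}
Let $E=(e_1,\dots,e_a)$ violate~\eqref{eq:contract}; a shorter list can be padded
with zero vectors. Then $d=w(E)\ge1$. Let the columns of $M$ be a basis of
$C\cap\spn E$, and put $K_i=\{v\in\F^d:Mv\in\spn E_i\}$. Since $\dim K_i=w(E_i)$,
this profile is dense. Since $\spn E_i$ vanishes at coordinate $i$, the matrix $M$
is a witness.

To count the profiles that arise, extend the columns of $M$ to a basis of
$\spn E$. Let $x_j\in\F^a$ be the coordinate vector of $e_j$ in this basis, padded
with zeros. Then $v\in K_i$ if and only if $(v,0)$ lies in the span of those $x_j$
for which $e_j$ vanishes at $i$. So the profile is determined by $d$, the vectors
$x_1,\dots,x_a$, and the zero sets of $e_1,\dots,e_a$.
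\end{proof}

\subsection{Dense Profiles in Random Ensembles of Codes}

Throughout this subsection, $\K$ is a fixed dense profile in $\F^d$.

\subsubsection{Random Linear Codes}

\begin{lemma}\label{lem:rlc}
An RLC contains $\K$ with probability at most $q^{-\eta n/2}$.
\end{lemma}

\begin{proof}
A witness with columns in the code has the form $GP$, where $P\in\F^{k\times d}$
has rank $d$. For each such $P$, the matrix $GP$ is uniform in $\F^{n\times d}$.
So the probability is at most $q^{kd-\sum_i\dim K_i}\le q^{-\eta dn/2}$.
\end{proof}

\subsubsection{Random Reed--Solomon Codes}

\begin{lemma}\label{lem:rrs}
Suppose that $\theta:=an/q\le\eta/8$. Then an RRS contains $\K$ with probability
at most $q^a(8\theta/\eta)^{\eta n/4}$.
\end{lemma}

\begin{proof}
Let $Z\subset\F^d$ be a minimal subspace with $\E_i\dim(K_i\cap Z)>\tau\dim Z$. A
witness for $\K$, viewed as a linear map and restricted to $Z$, is a witness for
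the dense profile $(K_i\cap Z)_i$ in $Z$. So we may assume that $Z=\F^d$. Let
$H_i$ be a matrix whose rows are a basis of $K_i$. For every nonzero subspace
$U\subset\F^d$, density and minimality give
\begin{equation}\label{eq:balanced}
  \sum_{i=1}^n\dim H_iU=\sum_{i=1}^n\bigl(\dim K_i-\dim(K_i\cap U^\perp)\bigr)
  \ \ge\ \tau n\,(d-\dim U^\perp)=\Bigl(k+\frac{\eta n}{2}\Bigr)\dim U.
\end{equation}

For $J\subset[n]$, consider the $\F$-linear space
\[
  S_J=\{P\in\F[X]^d:\ \deg P<k,\ \ H_iP(\beta_i)=0\text{ for all }i\in J\}.
\]
It depends only on the points $\beta_i$ with $i\in J$. Let $r_J$ be the dimension
over $\F(X)$ of its span in $\F(X)^d$. If the code contains $\K$, then
$r_{[n]}\ge1$. Write $S_J(z)=\{P(z):P\in S_J\}$ for $z\in\F$, and
$J-i=J\setminus\{i\}$. Then $S_J\subset S_{J-i}$, so $r_J\le r_{J-i}$.

Take any matrix over $\F[X]$ with at most $d$ rows and entries of degree less than
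$k$. Its minors have degree less than $an=\theta q$. So substituting $X=z$, which
cannot increase the rank, preserves it for all but at most $\theta q$ values of
$z$. Call $i\in J$ \emph{unlucky for $J$} if
\[
  \dim H_iS_{J-i}(\beta_i)\ <\ \max_{z\in\F}\ \dim H_iS_{J-i}(z).
\]
Conditioned on all the points other than $\beta_i$, this has probability at most
$\theta$.

\medskip\noindent\emph{A dimension count.}
Suppose that $r=r_J\ge1$. Let $I$ be the set of $i\in J$ that are not unlucky for
$J$ and have $r_{J-i}=r$. We claim that
\begin{equation}\label{eq:few}
  |I|\ \le\ n-\eta n/2.
\end{equation}
Let $S=\sum_{i\in I}S_{J-i}$. Each summand lies in the $\F(X)$-span of $S_J$. That
span projects injectively onto some $r$ of the $d$ coordinates, so $\dim S\le kr$.
On the other hand, the linear map $P\mapsto(H_iP(\beta_i))_{i\in I}$ sends
$S_{J-i}$ into its $i$th block. So the image of $S$ is the direct sum of the
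spaces $H_iS_{J-i}(\beta_i)$. Choose $z$ such that $U=S_J(z)$ has dimension $r$.
For $i\in I$ we have
$\dim H_iS_{J-i}(\beta_i)\ge\dim H_iS_{J-i}(z)\ge\dim H_iU$. Each term on the left
of~\eqref{eq:balanced} is at most $r$, so
\[
  kr\ \ge\ \dim S\ \ge\ \sum_{i\in I}\dim H_iU\ \ge\
  \Bigl(k+\frac{\eta n}{2}\Bigr)r-(n-|I|)\,r .
\]
This proves~\eqref{eq:few}.

\medskip\noindent\emph{The recurrence.}
Put $Y_J=\theta^{-r_J}$ if $r_J\ge1$, and $Y_J=0$ otherwise. Suppose that
$|J|\ge n-\eta n/4$. If $Y_J\ne0$, then by~\eqref{eq:few} at least $\eta n/4$
indices $i\in J$ lie outside $I$. Each of them either has $r_{J-i}>r_J$, and so
$Y_J\le\theta Y_{J-i}$, or is unlucky and has $Y_J\le Y_{J-i}$. In all cases,
therefore,
\[
  \frac{\eta n}{4}\,Y_J\ \le\ \sum_{i\in J}
  \bigl(\theta+\mathbf{1}[i\text{ is unlucky for }J]\bigr)\,Y_{J-i}.
\]
Since $Y_{J-i}$ does not depend on $\beta_i$, taking expectations gives
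\[
  \E[Y_J]\ \le\ \frac{8\theta}{\eta}\,\max_{i\in J}\ \E[Y_{J-i}].
\]
Apply this $\lfloor\eta n/4\rfloor+1$ times, starting from $J=[n]$, and finish
with the bound $Y_J\le\theta^{-d}\le q^a$. As $8\theta/\eta\le1$, we get
$\Prob(r_{[n]}\ge1)\le\E[Y_{[n]}]\le q^a(8\theta/\eta)^{\eta n/4}$.
\end{proof}

\subsubsection{Random LDPC Codes}

\begin{lemma}\label{lem:ldpc}
Let $\delta_0\in(0,1)$ satisfy $(1-\delta_0)^s\le q^{-2a}$, and let $n$ be large
in terms of $q$, $a$ and $s$. The probability that an RLDPC has relative distance
at least $\delta_0$ and contains $\K$ is at most $(4q^{-\eta/2})^{dn}$.
\end{lemma}

\begin{proof}
There are at most $q^{dn-\sum_i\dim K_i}\le q^{(1-R-\eta/2)dn}$ witnesses $M$. We
need only consider those for which $Mv$ has at least $\delta_0n$ nonzero entries
for every $v\ne0$. Fix such an $M$. It suffices to show that its columns satisfy
all the checks with probability at most $4^{dn}q^{-(1-R)dn}$.

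A layer puts the rows of $M$ in random order, cuts them into blocks of size $s$,
and tests whether a random combination of each block is zero. Suppose first that
the $n$ rows are instead sampled with replacement, so that the blocks are
independent. By a union bound over $v\ne0$, a block fails to span $\F^d$ with
probability at most $q^d(1-\delta_0)^s\le q^{-d}$. If it does span, choose $d$
independent rows in it and fix the coefficients of the others. At most one choice
of the remaining $d$ coefficients passes the test. So a block passes with
probability at most $q^{-d}+(q-1)^{-d}\le(3/q)^d$.

We recover the true distribution by conditioning on every vector of $\F^d$ being
sampled exactly as often as it occurs among the rows of $M$. This is the most
likely of at most $(n+1)^{q^d}$ outcomes of the multinomial distribution
(see~\cite[Section 11.1]{ct}), so conditioning costs a factor of at most
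$(n+1)^{q^d}$ per layer. Hence all the checks hold with probability at most
$(n+1)^{sq^d}(3/q)^{(1-R)dn}$, which is small enough for large $n$.
\end{proof}

\subsection{Random Codes are Contracting}

\begin{theorem}\label{thm:random}
Let $C\subset\F^n$ be one of the following codes of rate $R$.
\begin{enumerate}
\item[(a)] An RLC, with $q\ge2^{64a/\eta}$ and $n\ge32a^2/\eta$.
\item[(b)] An RRS, with $q\ge n\cdot2^{64a/\eta}$ and $n\ge32a^2/\eta$.
\item[(c)] An RLDPC, with $q\ge2^{64a/\eta}$ and sparsity
$s\ge s_0(\ell,\eta,q)$.
\end{enumerate}
Then $C$ is contracting with probability at least $1-2^{-an}$ in cases (a) and
(b), and with probability $1-o(1)$ as $n\to\infty$ in case (c).
\end{theorem}

\begin{proof}
In case (c), define $\delta_0\in(0,1-1/q)$ by $h_q(\delta_0)=\eta$. Take $s_0$
large enough for Lemma~\ref{lem:ldpc} and for Theorem~\ref{thm:distance} with
$\xi=\eta$. We discard the event that $C$ has relative distance less than
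$\delta_0$, which has probability $o(1)$, and we assume that $n$ is large.

Put $y=q/n$ in case (b), and $y=q$ otherwise. Then $y\ge2^{64a/\eta}$, so
$8a/\eta\le\sqrt y$ and $4\le y^{\eta/4}$. By Lemmas~\ref{lem:rlc},
\ref{lem:rrs} and~\ref{lem:ldpc}, each dense profile is contained in $C$ with
probability at most $q^ay^{-\eta n/8}$. By Lemma~\ref{lem:count} and
$a\le q\le ny$, the code fails to be contracting with probability at most
\[
  a\,q^{a^2+a}\,2^{an}\,y^{-\eta n/8}\ \le\ (ny)^{2a^2}\,2^{an}\,y^{-\eta n/8}
  \ \le\ 2^{3an}\,y^{-\eta n/16}\ \le\ 2^{-an}.
\]
The middle step uses $2a^2\le\eta n/16$ and $a\log_2n\le\sqrt n\cdot\sqrt n=n$.
\end{proof}

\begin{remark}
In case (b) the evaluation points are distinct with probability at least $2^{-n}$,
because $q\ge2n$. So the theorem also holds for distinct random evaluation points,
with failure probability at most $2^{-(a-1)n}$.
\end{remark}

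\section{Curve-Decoding of Contracting Codes}\label{sec:cd}

In this section $C$ is any contracting code. Call a vector \emph{light} if at
least $(\tau+\eta)n$ of its coordinates are zero. Every list $B$ of light vectors
satisfies
\begin{equation}\label{eq:light}
  \E_i\,|B_i|\ \ge\ (\tau+\eta)\,|B|.
\end{equation}
Since $\tau+\eta\le1-\delta-\eta/2$, a vector with at most $(\delta+\eta/2)n$
nonzero entries is light. The next two lemmas compare~\eqref{eq:light}
with~\eqref{eq:contract}. The first will produce curves, and the second will bound
their number.

\begin{lemma}[Pruning]\label{lem:prune}
Let $E$ be a list of $a$ light vectors whose images in $\F^n/C$ span at most
$\ell+1$ dimensions. Then $E$ has a sublist $B$ with $w(B)=0$ and
$|B|\ge2\ell/\eta$.
\end{lemma}

\begin{proof}
Let $D$ be a sublist of $E$ that is a basis of $\spn E$. By rank--nullity,
$w(D_i)\ge|D_i|-(\ell+1)$. Hence
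\[
  (\tau+\eta)|D|-(\ell+1)\ \le\ \E_i\,w(D_i)\ \le\ \tau\,w(D)\ \le\ \tau|D|,
\]
and so $w(E)\le|D|\le(\ell+1)/\eta$.

Now choose a sublist $B$ that maximizes $|B|/(\eta+w(B))$, and let $\rho>0$ be the
maximum. Then $|B_i|\le\rho\,(\eta+w(B_i))$ for every $i$, so
\[
  (\tau+\eta)\,\rho\,\bigl(\eta+w(B)\bigr)=(\tau+\eta)|B|\ \le\ \E_i\,|B_i|
  \ \le\ \rho\,\bigl(\eta+\tau\,w(B)\bigr).
\]
This rearranges to $w(B)\le1-\tau-\eta<1$. Therefore $w(B)=0$, and
\[
  |B|=\eta\rho\ \ge\ \frac{\eta a}{\eta+w(E)}\ \ge\ \frac{\eta^2a}{\ell+2}
  \ \ge\ \frac{2\ell}{\eta}.\qedhere
\]
\end{proof}

\begin{lemma}[List Size]\label{lem:list}
Every coset of $C$ contains at most $L$ light vectors.
\end{lemma}

\begin{proof}
Applying~\eqref{eq:contract} to a single nonzero codeword shows that it has at
most $\tau n$ zeros. So $0$ is the only light vector in $C$. Now fix any other
coset. Each nonempty subset $E$ of it has $w(E)=\dim\spn E-1$. We show by
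induction on $|E|$ that if $1\le|E|\le a$, then
\begin{equation}\label{eq:singleton}
  \E_i\,(|E_i|-1)_+\ \le\ \tau\,(|E|-1).
\end{equation}
For $|E|=1$ both sides are zero. Otherwise let $v_1,\dots,v_r\in E$ be a basis of
$\spn E$. The difference of two members of $E$ is a nonzero codeword, so $r\ge2$.
Partition $E$ into nonempty parts $P^1,\dots,P^r$ by placing $e$ in $P^j$ for the
least $j$ with $e\in\spn(v_1,\dots,v_j)$. Vectors taken from distinct parts are
linearly independent. So if $E_i$ meets $t_i$ parts, then $(t_i-1)_+\le w(E_i)$,
and
\[
  (|E_i|-1)_+=(t_i-1)_++\sum_{j=1}^r(|P^j_i|-1)_+
  \ \le\ w(E_i)+\sum_{j=1}^r(|P^j_i|-1)_+ .
\]
By contraction and induction, the right side has average at most
$\tau(r-1)+\tau(|E|-r)$. This proves~\eqref{eq:singleton}.

If $E$ consisted of $L+1$ light vectors, then~\eqref{eq:light}
and~\eqref{eq:singleton} would give $(\tau+\eta)(L+1)-1\le\tau L$. That is,
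$\eta(L+1)\le1-\tau$, which contradicts the choice of $L$.
\end{proof}

We can now describe the codewords near a curve. Given $f:A\to C$, say that a
codeword curve $c$ \emph{covers} $\alpha\in A$ if $c(\alpha)=f(\alpha)$.

\begin{theorem}[Covering by Few Curves]\label{thm:cover}
Let $C$ be contracting, with $q\ge a$. Let $u$ be a curve, let $A\subset\F$, and
let $f:A\to C$ satisfy $\Delta(u(\alpha),f(\alpha))\le\delta$ for all
$\alpha\in A$. Then there are at most $L$ codeword curves that together leave
fewer than $a$ elements of $A$ uncovered.
\end{theorem}

\begin{proof}
Call a codeword curve \emph{rich} if it covers at least $2\ell/\eta$ elements of
$A$. We show that the rich curves have both of the required properties.

Suppose that some $a$ elements of $A$ are covered by no rich curve. Their errors
$e_\alpha=u(\alpha)-f(\alpha)$ are light and lie in $C+\spn(u_0,\dots,u_\ell)$. By
Lemma~\ref{lem:prune}, there is a set $B$ of at least $2\ell/\eta\ge\ell+1$ of
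these elements such that $V=\spn(e_\alpha:\alpha\in B)$ meets $C$ only in $0$. Let
$c$ be the codeword curve that interpolates $f$ at $\ell+1$ elements of $B$. The
curve $u-c$ takes values in $V$ at these $\ell+1$ points, and hence everywhere. So
for every $\alpha\in B$,
\[
  f(\alpha)-c(\alpha)=(u-c)(\alpha)-e_\alpha\ \in\ C\cap V=\{0\}.
\]
Thus $c$ is a rich curve that covers $B$, a contradiction.

Next, let $c$ be a rich curve covering $t$ elements. By~\eqref{eq:support},
$|\supp(u-c)|\le\delta n+\ell n/t\le(\delta+\eta/2)n$. So $u(z)-c(z)$ is light for
every $z\in\F$. Suppose that there were $L+1$ rich curves. Two distinct curves
agree at no more than $\ell$ points, and $q>\ell\binom{L+1}{2}$, so at some $z$
they would all take different values. The coset $u(z)+C$ would then contain $L+1$
light vectors, contrary to Lemma~\ref{lem:list}.
\end{proof}

\section{Proximity Gaps}\label{sec:pg}

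We now state the main theorem in full. Recall that $R\le1-\delta-2\eta$, that
$L=\lfloor(1-R)/\eta\rfloor$, and that $a=\lceil6\ell^2/\eta^3\rceil$. The two
bounds appearing in Theorem~\ref{thm:random} are therefore
$2^{64a/\eta}=\exp(O(\ell^2/\eta^4))$ and $32a^2/\eta=O(\ell^4/\eta^7)$.

\begin{theorem}[PG, CA, and MCA for the Three Ensembles]\label{thm:main}
Let $C$ be an RLC, RRS or RLDPC as in Theorem~\ref{thm:random}. With the
probability stated there, all of the following hold.
\begin{enumerate}
\item $C$ is $(\ell,\,\delta,\,(T-1)L+a,\,T)$ curve-decodable for every integer
$T\ge1$.
\item $C$ has $\bigl(\ell,\,\delta,\,(\ell mL+a)/q,\,1/m\bigr)$ correlated
agreement, and a proximity gap with the same parameters, for every $m>1$.
\item $C$ has $\bigl(\ell,\,\delta,\,(\ell nL+a)/q\bigr)$ mutual correlated
agreement, and a proximity gap with the same parameters.
\end{enumerate}
\end{theorem}

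\begin{proof}
By Theorem~\ref{thm:random} we may assume that $C$ is contracting. Since $q\ge a$,
Theorem~\ref{thm:cover} applies. Fix a curve $u$.

For (1), if $|A|\ge(T-1)L+a$, then at most $L$ curves cover more than $(T-1)L$
elements. One of them covers at least $T$.

For (2), let $\delta'\le\delta$, let $A$ be the set of $\alpha$ with
$\Delta(u(\alpha),C)\le\delta'$, and let $f(\alpha)$ be a codeword nearest to
$u(\alpha)$. If $|A|>\ell mL+a$, then some codeword curve $c$ covers $t>\ell m$
elements. By~\eqref{eq:support},
$|\supp(u-c)|\le\delta'n/(1-\ell/t)\le\delta'n/(1-1/m)$.

For (3), let $A$ be the set of bad values for $u$. For each $\alpha\in A$, choose
a set $S_\alpha$ showing that $\alpha$ is bad, and a codeword $f(\alpha)$ that
equals $u(\alpha)$ on $S_\alpha$. Suppose that a codeword curve $c$ covers
$\alpha$. Then $u(\alpha)-c(\alpha)$ vanishes on $S_\alpha$. Moreover $S_\alpha$
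meets $\supp(u-c)$, since otherwise each $u_j$ would equal the codeword $c_j$ on
$S_\alpha$. So $\alpha$ is a root of one of the at most $n$ nonzero coordinate
polynomials of $u-c$. Each codeword curve therefore covers at most $\ell n$
elements of $A$, and $|A|<\ell nL+a$.
\end{proof}

Theorem~\ref{thm:informal} is part (3) with $\delta=1-R-2\eta$.

\end{document}
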